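# Exact greybody factors and Hawking sparsity of GUP corrected black holes with a cloud of strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the greybody factors and Hawking emission of the string cloud black hole corrected by the Generalised Uncertainty Principle (GUP), using the exact transmission probability. First, we show that scalar, Dirac and electromagnetic quanta are emitted with occupation number $1/(e^{\omega/T_H}\mp1+\mathcal N)$, where $\mathcal N$ is a squared scattering amplitude of the same geometry with negative mass. From this identity we prove that every greybody factor increases strictly with frequency and decreases strictly with multipole number. We also obtain explicit two-sided bounds on the reflection probability whose ratio tends to one at high frequency. These results cover the Schwarzschild black hole, including its gravitational perturbations. Next, we show that each GUP parameter moves the greybody factor in one direction at all frequencies. The string cloud raises it at high frequency but lowers it at low frequency, in every mode except the scalar monopole. Finally, we find that the sparsity is independent of both GUP parameters. For photons and fermions it diverges exponentially as the string parameter tends to one, and we determine the exponent and prefactor.

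## I. Introduction

Gravitational-wave detections and horizon-scale images have made wave propagation near black holes an observational subject [1]. Its basic quantity at real frequency is the greybody factor, the probability that a partial wave crosses the curvature barrier. This factor fixes both the absorption cross section and the Hawking spectrum [2]. Ref. [3] is a recent review.

Surrounding matter and quantum corrections both deform the barrier. Letelier's cloud of strings [4] is a simple model of the former, and the GUP is often used to model the latter. Al-Badawi, Shaymatov, Jha and Rahaman [5] combined the two. They concluded that the string parameter $a$ and the quadratic GUP parameter $\beta$ act alike, raising the greybody factor and the sparsity. They found that the linear parameter $\alpha$ lowers the greybody factor and makes the sparsity fluctuate. These conclusions rest on sample parameter values and on the Visser–Boonserm lower bound [6]. That bound remains in use for string cloud backgrounds [7] and has recently been optimised [8]. However, a trend in a lower bound need not be a trend in the greybody factor.

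The greybody factor itself has been studied numerically and at low frequency in related backgrounds [9]. For Schwarzschild there are exact series and monodromy representations [10], from which inequalities are not apparent. Neitzke found its form at large imaginary frequency [11]. At large real frequency, Masaood proved exponential decay of the scalar reflection amplitude [12]. Closest to our work, Chakravarty and Jain [13] related the reflection amplitude to a jump around $r=0$ and computed its high-frequency expansion for bosons, without a bound on the remainder.

Here we express the greybody factor, at every frequency, through scattering on the negative-mass geometry. We then use the sign properties of that problem to prove monotonicity and explicit bounds. The transformation we use is of the type introduced by Whiting [14], which underlies the hidden spectral symmetries of Ref. [15]. Our positivity argument combines Martin's Laplace-transform treatment of Yukawian potentials [16] with the third-order equation used by Hartman [17]. To our knowledge, the resulting identity, the monotonicity proofs and the bounds are new even for Schwarzschild.

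Sect. II describes the black hole and its perturbations. The exact greybody factor is derived in Sect. III, and the positivity of the dual problem in Sect. IV. Monotonicity and bounds follow in Sect. V. Sect. VI treats the dependence of the emission on $a$, $\alpha$ and $\beta$, and Sect. VII concludes.

## II. General description of the black hole and its perturbations

The metric of Ref. [5] is $ds^2=A\,dt^2-dr^2/A-r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, with

$$A=1-a-\frac{2M_G}{r},\qquad M_G=M-\frac{\alpha(1-a)}{4}+\frac{\beta(1-a)^2}{8M}.\tag{1}$$

We take $0\le a<1$, $\beta\ge0$ and $0\le\alpha<4M$, so that $M_G>0$. The horizon is at $r_h=2M_G/(1-a)$, and the temperature $T_H=A'(r_h)/4\pi$ obeys

$$\frac1{8\pi T_H}=\frac{M}{(1-a)^2}-\frac{\alpha}{4(1-a)}+\frac{\beta}{8M}.\tag{2}$$

Thus $T_H$ decreases strictly with $a$ and $\beta$ and increases strictly with $\alpha$.

Scalar ($s=0$) and electromagnetic ($s=1$) fields have the standard potential $A[L/r^2+(1-s^2)A'/r]$, with $L=l(l+1)$. The massless Dirac field has superpotential $\sqrt{LA}/r$, with $L=(j+\frac12)^2$. Introduce

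$$\rho=\frac r{r_h},\qquad \rho_*=\rho+\ln(\rho-1),\qquad \Omega=\frac{\omega}{4\pi T_H}>0,\qquad \Lambda=\frac{L}{1-a}.\tag{3}$$

The bosonic equation becomes

$$\partial_{\rho_*}^2\psi+(\Omega^2-V)\psi=0,\qquad V=\Big(1-\frac1\rho\Big)\Big(\frac\Lambda{\rho^2}+\frac{1-s^2}{\rho^3}\Big).\tag{4}$$

With $\nu=\sqrt\Lambda$ and $W=\nu\sqrt{1-1/\rho}\,/\rho$, the Dirac equation becomes

$$\partial_{\rho_*}\psi_1=-i\Omega\psi_1+W\psi_2,\qquad \partial_{\rho_*}\psi_2=i\Omega\psi_2+W\psi_1.\tag{5}$$

The combinations $\psi_1\pm\psi_2$ have potentials $V=W^2\pm\partial_{\rho_*}W$. We also allow $s=2$ in (4), which describes gravitational perturbations of Schwarzschild. Throughout, $\Lambda$ is real and at least $0,1,2,6$ for $s=0,\frac12,1,2$ respectively.

This elementary rescaling already gives the quasinormal frequencies the form $4\pi T_H\Omega_n(\Lambda)$. The GUP parameters therefore multiply all of them by one common factor.

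To define the greybody factor $\mathcal T_s$, take the solution that is asymptotic to $e^{-i\Omega\rho_*}$ at infinity. At the horizon it behaves as $\mathcal Ae^{-i\Omega\rho_*}+\mathcal Be^{i\Omega\rho_*}$. For the Dirac field the two terms belong to $\psi_1$ and $\psi_2$. Flux conservation gives

$$1/\mathcal T_s=|\mathcal A|^2=1+|\mathcal B|^2.\tag{6}$$

## III. Exact greybody factor

Reversing the sign of the mass amounts to putting $\rho=-y$ with $y>0$. We call this the dual problem and write

$$z=\frac1y,\qquad x=y-\ln(1+y),\qquad w=-\frac{dz}{dx}=z^2(1+z),\qquad v=\sqrt w .\tag{7}$$

The tortoise coordinate $x$ covers $(0,\infty)$. We set $p=2i\Omega$ with $\arg p=\pi/2$, so that $|p^p|=e^{-\pi\Omega}$.

We use two standard facts.

1. Suppose a power series in $y$ converges near $0$ and continues analytically, with at most exponential growth, to a sector around the positive axis. Its Laplace integral, with weight $1$ or $y^{-1/2}$, is then the Borel sum of the termwise integrated series. The Borel sum of a formal solution of a linear equation with rational coefficients is a true solution [18].
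2. The asymptotic behaviour defining the solution in (6) persists in the lower half of the $\rho$ plane. This solution is recessive there, so that behaviour determines it uniquely [19, Ch. 7].

### A. Bosonic fields

The dual equation is

$$\partial_x^2\varphi+(\Omega^2-U)\varphi=0,\qquad U=w\,[\Lambda+(s^2-1)z].\tag{8}$$

Let $\varphi$ be the real solution with $\varphi\simeq y^{s+1}$ at $y=0$. Define $c$ by $\varphi\simeq ce^{i\Omega x}+\bar ce^{-i\Omega x}$ at infinity.

Write $\psi=e^{-i\Omega\rho_*}u$ with $u\sim\sum_{n\ge0}u_n\rho^{-n}$ and $u_0=1$. Likewise write $\varphi=e^{-i\Omega x}\tilde u$ with $\tilde u=\sum_{n\ge s}d_ny^{n+1}$ and $d_s=1$. Equations (4) and (8) give

$$\begin{aligned}&[n(n+1)-\Lambda]u_n+p(n+1)u_{n+1}-(n^2-s^2)u_{n-1}=0,\\&[n(n+1)-\Lambda]d_n+[(n+1)^2-s^2]d_{n+1}-pn\,d_{n-1}=0.\end{aligned}\tag{9}$$

The last term of each recurrence vanishes at $n=s$. Substitution then shows that, for all $n\ge s$,

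$$u_n=C_s\,\frac{(n+s)!\,(n-s)!}{n!\;p^n}\,d_n,\qquad C_0=1,\quad C_1=\frac\Lambda2,\quad C_2=\frac{\Lambda(\Lambda-2)-3p}{24}.\tag{10}$$

The finite singular points of (8) are $y=0$ and $y=-1$, and its solutions grow at most exponentially. The two facts above therefore give, for $\mathrm{Im}\,\rho<0$,

$$u=\sum_{n<s}u_n\rho^{-n}+C_s(p\rho)^{1-s}\int_0^\infty e^{-p\rho y}H(y)\,dy,\qquad H=y^{-s}\partial_y^s\big(y^{s-1}\tilde u\big).\tag{11}$$

We approach the horizon along $p\rho=p+\epsilon$ with $\epsilon\downarrow0$. At large $y$, for some constant $c'$,

$$e^{-py}H=c\,p^sy^{-p-1}+c'e^{-py}y^{-1}+O(y^{-2}).$$

The last two terms give contributions to (11) that converge as $\epsilon\to0$. For the first term we use $\int_1^\infty e^{-\epsilon y}y^{-p-1}dy=\Gamma(-p)\epsilon^p+1/p+O(\epsilon)$. Hence

$$u=\text{const}+C_s\,c\,p\,\Gamma(-p)\,\epsilon^p+o(1).$$

By the definition of $\mathcal B$, we also have $u=\mathcal A+\mathcal Be^pp^{-p}\epsilon^p+o(1)$. Therefore $\mathcal B=-C_sc\,e^{-p}p^p\,\Gamma(1-p)$. Since $|\Gamma(1-p)|^2=2\pi\Omega/\sinh2\pi\Omega$,

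$$|\mathcal B|^2=\frac{\mathcal N_s}{e^{4\pi\Omega}-1},\qquad \mathcal N_s=4\pi\Omega\,|C_sc|^2.\tag{12}$$

### B. Fermionic field

The dual system is (5) with $\rho_*\to x$ and $W\to\nu v$. Let $(\varphi_1,\varphi_2)$ be the solution equal to $(1,0)$ at $x=0$. Define $c$ by $\varphi_2\simeq ce^{i\Omega x}$ at infinity. Put

$$(\psi_1,\psi_2)=e^{-i\Omega\rho_*}\big(F,\sqrt{1-1/\rho}\;G\big),\qquad(\varphi_1,\varphi_2)=e^{-i\Omega x}\big(\tilde F,\sqrt{1+z}\;\tilde G\big).$$

Then $\nu G=\rho\,\partial_\rho F$ and $\nu\tilde G=y\,\partial_y\tilde F$. The coefficients of $F\sim\sum u_n\rho^{-n}$ and $\tilde F=\sum d_ny^n$, with $u_0=d_0=1$, obey

$$\begin{aligned}&(n^2-\Lambda)u_n+p(n+1)u_{n+1}-(n-1)(n-\tfrac12)u_{n-1}=0,\\&(n^2-\Lambda)d_n+(n+1)(n+\tfrac12)d_{n+1}-p(n-1)d_{n-1}=0.\end{aligned}\tag{13}$$

Thus $u_n=\pi^{-1/2}\,\Gamma(n+\frac12)\,p^{-n}d_n$, and Borel summation gives

$$G=-\sqrt{p\rho/\pi}\int_0^\infty e^{-p\rho y}\,y^{-1/2}\,\tilde G\,dy .$$

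Since $\tilde G=ce^{py}y^{-p}+O(1/y)$, near the horizon $G=-\sqrt{p/\pi}\,c\,\Gamma(\frac12-p)\,\epsilon^{p-1/2}+O(1)$. We compare this with $G=\mathcal Be^p(\epsilon/p)^{p-1/2}+O(1)$ and use $|\Gamma(\frac12-p)|^2=\pi/\cosh2\pi\Omega$. The result is

$$|\mathcal B|^2=\frac{\mathcal N_{1/2}}{e^{4\pi\Omega}+1},\qquad\mathcal N_{1/2}=2|c|^2.\tag{14}$$

### C. The identity and its low-frequency limit

Equations (6), (12) and (14) give our first result, with the upper sign for bosons:

$$\boxed{\;\mathcal T_s=\frac{e^{\omega/T_H}\mp1}{e^{\omega/T_H}\mp1+\mathcal N_s(\Omega,\Lambda)}\;}\tag{15}$$

The numerator cancels the thermal factor in Hawking's formula, so the whole effect of the barrier is to add $\mathcal N_s$ to the Planck or Fermi denominator.

At large $x$ the dual potential equals $\lambda(\lambda+1)/x^2+O(x^{-3}\ln x)$. Here $\lambda=\sqrt{\Lambda+1/4}-\frac12$ for bosons, and $\lambda=\nu-1$ for the Dirac combination $\varphi=\varphi_1+\varphi_2$. Let $f\simeq e^{i\Omega x}$ be the Jost solution. For such a tail, $\Omega^\lambda f$ converges with its derivative, as $\Omega\to0$, to a nonzero static solution of order $x^{-\lambda}$ [20].

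The static limit of $\varphi$ is unbounded:

- For $s=1,2$ it is increasing and convex in $x$.
- For $s=0$ it is $yP_\lambda(1+2y)\ge y$, with $P_\lambda$ the Legendre function.
- For $s=\frac12$ it is $\exp(\nu\int_0^xv\,dx)$.

The two static solutions are therefore independent. The Wronskian of $\bar f$ and $\varphi$ has modulus $2\Omega|c|$, so $\Omega^{\lambda+1}|c|$ has a positive limit and

$$\mathcal T_s\simeq K_s(\Lambda)\,\Omega^{2\lambda+2}\quad(\Omega\to0),\qquad K_s>0.\tag{16}$$

This limit checks the normalisation of (15). For $s=1$, $\Lambda=2$, the static solution $y^2$ gives $|c|\simeq3/(2\Omega^2)$ and $\mathcal T_1\simeq4\Omega^4/9$. For $s=\frac12$, $\Lambda=1$, it grows as $4y$, giving $|c|\simeq2/\Omega$ and $\mathcal T_{1/2}\simeq\Omega^2/4$. Both agree with Page [2].

## IV. Positivity of the dual problem

A function on $(0,\infty)$ is *completely monotone* (CM) if $(-1)^nh^{(n)}\ge0$ for all $n\ge0$. Equivalently, it is the Laplace transform of a positive measure. We use the following facts from Ref. [21].

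- Sums, products, exponentials and finite pointwise limits of CM functions are CM. A CM function that is not identically zero is positive and log-convex.
- Let $h$ be analytic off $(-\infty,0]$ and nonnegative on $(0,\infty)$, with $\mathrm{Im}\,h\ge0$ in the upper half plane. Then $h=h(0)+by+\int_0^\infty\frac{y}{y+t}\,\zeta(dt)$, with $b\ge0$ and $\zeta$ a positive measure. Such an $h$ is called a complete Bernstein function. The functions $h'$, $h/y$ and, if $h\not\equiv0$, $1/h$ are CM.

Since $-\partial_x=(1+z)(-\partial_y)$, a function that is CM in $y$ is CM in $x$. Also, $-\partial_x=z^2(1+z)\partial_z$ maps each $z^i(1+z)^j$ with $i,j\ge0$ to a positive combination of such terms. Hence $z$, $w$ and $v$ are CM in $x$.

### A. Modulus of the Jost solution

Let $U=\int_0^\infty e^{-\mu x}\hat U(d\mu)$ be any CM potential that is integrable at infinity, and let $m=|f|^2$. With primes denoting $\partial_x$,

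$$m'''+4\Omega^2m'=4Um'+2U'm.\tag{17}$$

Put $\sigma_0=0$ and $\sigma_j=\mu_1+\dots+\mu_j$. Iterating (17) from $m=1$ gives

$$m=1+\sum_{n\ge1}\int e^{-\sigma_nx}\prod_{j=1}^n\frac{2(\sigma_j+\sigma_{j-1})}{\sigma_j\,(\sigma_j^2+4\Omega^2)}\,\hat U(d\mu_j).\tag{18}$$

The $j$th fraction is at most $1/(\Omega\sigma_j)$, so the $n$th term is at most $(\Omega^{-1}\int_x^\infty U)^n/n!$. The series thus converges locally uniformly for $\mathrm{Re}\,x>0$, solves (17), and tends to $1$. The solutions of (17) are spanned by $|f|^2$, $\mathrm{Re}f^2$ and $\mathrm{Im}f^2$, and only $|f|^2$ tends to $1$. This proves (18). By absolute convergence, it also holds for a difference of two such potentials.

Every factor in (18) is positive, which gives two properties.

**(P1)** $m$ is CM in $x$ and CM in $\Omega^2$.

**(P2)** Adding a CM function to $U$ changes $m$ by a function that is CM in $\Omega^2$, and hence nonnegative.

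We also need an upper estimate. Let $U=U_0+\delta U$, where $U_0$ is $0$ or $3/(4x^2)$ and $\mathcal I(x)=\int_x^\infty\delta U$ is CM. Let $f_0$ and $m_0$ belong to $U_0$. Then

$$f(x)=f_0(x)+\int_x^\infty\frac{\sqrt{m_0(x)m_0(t)}}{\Omega}\,\sin\Big(\Omega\int_x^t\frac{dx'}{m_0}\Big)\,\delta U(t)f(t)\,dt .$$

Because $m_0$ is nonincreasing, $m_0(t)|\sin(\cdots)|/\Omega\le\min(t,m_0(t)/\Omega)$. The estimate following (18) gives $m_0\le e^{3/(4\Omega t)}<2$ for $t\ge2/\Omega$, so this minimum is at most $\min(t,2/\Omega)$. Gronwall's inequality for $|f|/\sqrt{m_0}$, together with (P2), yields

$$1\le q\le\exp\Big(2\int_0^{2/\Omega}\mathcal I\,dx\Big),\qquad q=\lim_{x\to0}\frac m{m_0}.\tag{19}$$

In each case below the limit exists, by the Frobenius expansion at $y=0$.

Finally, $2x\le y^2(1+y)^{-2/3}$. Both sides vanish at $y=0$, and the inequality between their derivatives reduces to $(1+y)^{2/3}\le1+\frac23y$. Thus $z\le(2x)^{-1/2}$ and $v\le(2x)^{-3/4}$, so

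$$\int_0^{2/\Omega}z\,dx\le\frac2{\sqrt\Omega},\qquad\int_0^{2/\Omega}v\,dx\le2\Big(\frac2{\sqrt\Omega}\Big)^{1/2}.\tag{20}$$

### B. Electromagnetic and fermionic fields

For $s=1$ we have $U=\Lambda w$. We take $U_0=0$, so that $\mathcal I=\Lambda z$. The Wronskian at $y=0$ gives $2\Omega|c|=2|f(0)|$, whence

$$\mathcal N_1=\frac{\pi\Lambda^2}{\Omega}\,q,\qquad q=m(0).\tag{21}$$

For $s=\frac12$, let $(\chi_1,\chi_2)$ be the dual solution asymptotic to $(0,e^{i\Omega x})$. Three quantities are constant in $x$: the determinant $\varphi_1\chi_2-\varphi_2\chi_1$, and the fluxes $|\varphi_1|^2-|\varphi_2|^2$ and $|\chi_2|^2-|\chi_1|^2$. They give $|\chi_2(0)|^2=1+|c|^2$ and $|\chi_1(0)|^2=|c|^2$.

The functions $\chi_2\pm\chi_1$ are the Jost solutions for the potentials $\nu^2w\pm\nu v'$. Since $w$ and $-v'$ are CM, (18) gives $m_\pm(0)=\sum_{n\ge0}(\mp\nu)^ne_n(\Omega)$, where $e_0=1$ and each $e_n$ is CM in $\Omega^2$. The limit $x\to0$ is justified by monotone convergence for $m_-$, whose series dominates that of $m_+$. Consequently

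$$\mathcal N_{1/2}=\tfrac12[m_+(0)+m_-(0)]-1=\sum_{n\ge1}e_{2n}(\Omega)\,\Lambda^n.\tag{22}$$

Solving the dual system to first order in $\nu$ identifies the first coefficient:

$$e_2=2|I(\Omega)|^2,\qquad I(\Omega)=\int_0^\infty e^{2i\Omega x}\,v\,dx.\tag{23}$$

### C. Gravitational and scalar fields

Here we take $U_0=3/(4x^2)$, for which $m_0=\frac\pi2\Omega x\,|H_1^{(1)}(\Omega x)|^2\simeq2/(\pi\Omega x)$. Thus

$$q=\frac{\pi\Omega}{2}\lim_{x\to0}x\,m.\tag{24}$$

The representation $x/y^2=\int_0^1t\,dt/(1+ty)$ shows that $y^2/x$ is a complete Bernstein function of $y$. Its logarithmic derivative is therefore CM, and so is

$$E=z+z^2-\frac1{2x}=\frac{1+z}2\,\partial_y\ln\frac{y^2}x .\tag{25}$$

Moreover $E\le z$, since $z^2\le1/(2x)$.

For $s=2$ we find $\mathcal I=(\Lambda-\frac32)z+\frac32E$, which is CM and at most $\Lambda z$. If $f\simeq J/y$ at the origin, the Wronskian gives $2\Omega|c|=4|J|$. Using $y^2\simeq2x$ in (24), we obtain

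$$\mathcal N_2=\Big[4+\frac{\Lambda^2(\Lambda-2)^2}{9\Omega^2}\Big]q.\tag{26}$$

For $s=0$ the potential (8) is attractive near the origin, so we first make a Darboux transformation. The static solution is $yR$, where $R=P_\lambda(1+2y)$ satisfies $\partial_y[y(1+y)R_y]=\Lambda R$. Define

$$g=y(1+y)\frac{R_y}R,\qquad S=\partial_x\ln(yR)=z+z^2+z^2g .$$

Then $U=S^2+S'$, and

$$g_y=\Lambda-\frac{g^2}{y(1+y)},\qquad g(0)=0.\tag{27}$$

The function $(f'-Sf)/(i\Omega)$ is the Jost solution of the partner potential $U-2S'$. For the scalar, $m$, $q$ and $\mathcal I$ will refer to this partner. If $f\simeq Jy\ln y$ at the origin, then $2\Omega|c|=|J|$ and $f'-Sf\simeq J/y$. Hence

$$\mathcal N_0=4q,\qquad\mathcal I=(\Lambda+\tfrac12)z+2z^2g+\tfrac32E.\tag{28}$$

By (27), $g\le\Lambda y$, so $\mathcal I\le(3\Lambda+2)z$.

It remains to show that $z^2g$ and $z^2\partial_\Lambda g$ are CM. Since $g=0$ at $\Lambda=0$, we may take $\Lambda>0$. Integrating the equation for $R$ along the ray $y=te^{i\theta}$, $0<\theta<\pi$, gives

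$$y(1+y)R_y\bar R=\int_0^{|y|}\big[\Lambda e^{i\theta}|R|^2+t(1+te^{i\theta})|R_y|^2\big]dt .$$

The right side has positive imaginary part, so $R\ne0$ and $\mathrm{Im}\,g>0$ in the upper half plane. Thus $g$ is a complete Bernstein function, and $z^2g=z\,(g/y)$ is CM.

Write $g=by+\int\frac y{y+t}\zeta(dt)$. Letting $y\to\infty$ in (27) gives $b=\Lambda-b^2$, so $b=\lambda$. Next, $g<\lambda(1+y)$. Indeed, at a first point of equality (27) would give $g_y=\Lambda-\lambda^2(1+y)/y<\lambda$, which is impossible. The total mass $Z$ of $\zeta$ is therefore at most $\lambda$, and

$$\Phi(y)=\lambda-\frac{yR_y}R=\frac1{1+y}\Big[\lambda-Z+\int_0^\infty\frac{t\,\zeta(dt)}{y+t}\Big]$$

is CM. Differentiating (27) in $\Lambda$ gives $\partial_\Lambda g=R^{-2}\int_0^yR^2dy$, that is,

$$z^2\partial_\Lambda g=z\int_0^1\frac{R(ty)^2}{R(y)^2}\,dt=z\int_0^1t^{2\lambda}\exp\Big(2\int_t^1\Phi(\tau y)\frac{d\tau}\tau\Big)dt.\tag{29}$$

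This is CM. Raising $\Lambda$ thus adds a CM function to the partner potential, and (P2) applies.

## V. Monotonicity and bounds

### A. Monotonicity

Apply (P1) and (P2) to (21), (22), (26) and (28), using (24) in the last two. For all four spins we find:

- $\mathcal N_s/\Omega$ is CM in $\Omega^2$. For $s=\frac12$, so is $\mathcal N_s$ itself.
- If $\Lambda_2>\Lambda_1$, then $[\mathcal N_s(\Omega,\Lambda_2)-\mathcal N_s(\Omega,\Lambda_1)]/\Omega$ is CM in $\Omega^2$.

For bosons, $1/\mathcal T_s-1$ is the product of $\mathcal N_s/\Omega$ and $\Omega/(e^{4\pi\Omega}-1)$. For fermions it is the product of $\mathcal N_{1/2}$ and $1/(e^{4\pi\Omega}+1)$. In both cases the first factor is positive and nonincreasing, and the second decreases strictly.

The difference in the second statement is not identically zero, because the exponent in (16) depends on $\Lambda$. Being CM, it is positive everywhere. We have proved our second result:

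> **For $s=0,\frac12,1,2$, the exact greybody factor $\mathcal T_s(\Omega,\Lambda)$ is strictly increasing in $\Omega$ and strictly decreasing in $\Lambda$.**

A single-humped barrier alone would not imply this, as the transmission resonances of a rectangular barrier show.

### B. Two-sided bounds

For bosons, (19) and (20) give at every frequency

$$\boxed{\;\mathcal N_s^-\le\mathcal N_s\le\mathcal N_s^-\,e^{4b_s/\sqrt\Omega}\;}\tag{30}$$

with the entries of Table I.

| Field | $\mathcal N_s^-$ | $b_s$ |
|---|---|---|
| Scalar | $4$ | $3\Lambda+2$ |
| Electromagnetic | $\pi\Lambda^2/\Omega$ | $\Lambda$ |
| Gravitational | $4+\Lambda^2(\Lambda-2)^2/(9\Omega^2)$ | $\Lambda$ |

*Table I. Coefficients in the bounds (30).*

For the Dirac field put $\delta=2\Lambda/\sqrt\Omega$. Equations (19) and (20), with $\mathcal I=\Lambda z+\nu v$, give $m_-(0)\le e^{2\delta+4\sqrt\delta}$. The positive series (22) is thus at most $e^6$ when $\delta=1$. For $\delta\le1$ its terms with $n\ge2$ then sum to at most $e^6\delta^2$. Hence

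$$2\Lambda|I|^2\le\mathcal N_{1/2}\le2\Lambda|I|^2+4e^6\Lambda^2/\Omega.\tag{31}$$

The lower bound holds at all frequencies and the upper bound for $\Omega\ge4\Lambda^2$. Since $v\simeq(2x)^{-3/4}$ at the origin, $2|I|^2\simeq\Gamma(\frac14)^2/(2\sqrt\Omega)$ at large $\Omega$.

For every spin, the resulting bounds on the reflection probability $1-\mathcal T_s$ have a ratio that tends to one as $\Omega\to\infty$. For bosons this proves the leading high-frequency moduli found in Ref. [13] and supplies an explicit remainder. Equation (31) gives the corresponding Dirac law.

For scalars and gravitons of any multipole, (15) and (30) imply

$$\mathcal T_s\le\frac{e^{\omega/T_H}-1}{e^{\omega/T_H}+3}.\tag{32}$$

The right side is the expression Neitzke obtained at large imaginary frequency [11]. It is therefore an upper bound on the whole positive real axis, and the constant $3$ cannot be increased. For photons and fermions, truncating the positive series in $\Lambda$ gives a decreasing sequence of upper bounds that converges to $\mathcal T_s$.

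We can also compare with Visser's inequality [6]. It states that, for any $h>0$ tending to $\Omega$ at both ends,

$$\mathcal T\ge\mathrm{sech}^2\Theta,\qquad\Theta=\int\frac{\sqrt{(\partial_{\rho_*}h)^2+(\Omega^2-V-h^2)^2}}{2h}\,d\rho_* .$$

The first term under the root forces $|\ln(h/\Omega)|\le2\Theta$. On a unit interval where $V\ge V_0>0$, the second term then forces $V_0\le2\Omega\Theta e^{2\Theta}+\Omega^2(e^{4\Theta}-1)$. At large $\Omega$, every choice of $h$ thus has $\Theta\ge\text{const}/\Omega^2$, and cannot bound $1-\mathcal T$ better than order $\Omega^{-4}$. Our bounds decay exponentially, so at high frequency they improve on every choice of $h$. At low frequency the lower bounds on $\mathcal T$ of Refs. [6,8] can be the stronger ones.

## VI. Hawking emission and its sparsity

### A. Effect of the parameters on the greybody factor

At fixed $\omega$, the GUP parameters enter only through $\Omega=\omega/4\pi T_H$. By (2) and Sect. V A, the greybody factor decreases strictly with $\alpha$ and increases strictly with $\beta$, for every mode and frequency. This proves the two GUP trends reported in Ref. [5].

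The string parameter raises both $\Omega$ and $\Lambda$, and the two effects compete. For the scalar monopole $\Lambda=0$, so $\mathcal T_0$ increases with $a$ at all frequencies.

For any other mode, take $a_1<a_2$. The exponent in (16) is larger for $a_2$. At high frequency, (30) and (31) give $\ln(1-\mathcal T_s)=-\omega/T_H+O(\ln\omega)$, and $T_H$ is smaller for $a_2$. Therefore

$$\lim_{\omega\to0}\frac{\mathcal T_s(\omega;a_2)}{\mathcal T_s(\omega;a_1)}=0,\qquad\lim_{\omega\to\infty}\frac{1-\mathcal T_s(\omega;a_2)}{1-\mathcal T_s(\omega;a_1)}=0.\tag{33}$$

Any two such greybody curves must cross. The enhancement by the string cloud inferred in Ref. [5] holds at high frequency and is reversed at low frequency. At fixed $\omega/T_H$, the cloud strictly lowers the greybody factor of every such mode.

### B. Power spectrum and sparsity

Let $D_l$ be the number of states in a multipole. By (15), Hawking's formula [2] becomes

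$$P_{tot}=8\pi T_H^2\sum_lD_l\,\mathcal P_s(\Lambda_l),\qquad\mathcal P_s(\Lambda)=\int_0^\infty\frac{\Omega\,d\Omega}{e^{4\pi\Omega}\mp1+\mathcal N_s(\Omega,\Lambda)}.\tag{34}$$

The sum converges by (38) below. Since $\mathcal P_s$ decreases strictly with $\Lambda$, the total power decreases strictly with $a$ and $\beta$ and increases strictly with $\alpha$.

Following Refs. [5,22], the sparsity is the interval between quanta, $\omega_{max}/P_{tot}$, divided by the period $2\pi/\omega_{max}$. Here $\omega_{max}$ is the lowest frequency at which the power spectrum attains its maximum. Thus

$$\eta=\frac{\omega_{max}^2}{2\pi P_{tot}}=\frac{\Omega_{max}^2}{\sum_lD_l\,\mathcal P_s(\Lambda_l)}.\tag{35}$$

For a given field this depends on $a$ alone. The same is true of the approximate spectrum used in Ref. [5], whose shape depends only on $a$ and $\Omega$. The variation of $\eta$ with $\alpha$ and $\beta$ tabulated there is therefore not a property of the model.

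We now let $a\to1$, so that $\Lambda\to\infty$ when $L>0$. Put $\Omega_c=2\sqrt{\Lambda/27}$ and $\Omega=\Omega_c+t$ with $t$ fixed. In the variable $\xi=\Lambda^{1/4}[\rho_*-\rho_*(3/2)]$, the wave equation of each spin converges on bounded intervals to

$$\psi_{\xi\xi}+\Big(\frac{4t}{\sqrt{27}}+\frac{16}{729}\,\xi^2\Big)\psi=0 .$$

For $|\xi|\ge\xi_0$ with $\xi_0$ large, there are no turning points. The Liouville–Green error-control integral [19, Ch. 6] over this region is $O(\xi_0^{-2})+O(\Lambda^{-1/2})$. Letting $\Lambda\to\infty$ and then $\xi_0\to\infty$ gives the known parabolic-barrier limit [23],

$$\mathcal T_s(\Omega_c+t,\Lambda)\to\big(1+e^{-\pi\sqrt{27}\,t}\big)^{-1}.\tag{36}$$

This limit does not yet determine the power. The thermal factor grows exponentially as $t\to-\infty$, where (36) gives no control. Complete monotonicity supplies the missing estimate.

Put $Q=\mathcal N_s/\Omega$. By (15) and (36),

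$$Q(\Omega_c)\simeq\frac{e^{4\pi\Omega_c}}{\Omega_c},\qquad\ln\frac{Q(\Omega_c)}{Q(\Omega_c+1)}\to\pi(\sqrt{27}-4)>3 .$$

Since $Q$ is log-convex in $\Omega^2$, for large $\Lambda$ and all $0<\Omega<\Omega_c$ we have

$$\ln\frac{Q(\Omega)}{Q(\Omega_c)}\ge3\,\frac{\Omega_c^2-\Omega^2}{2\Omega_c+1}\ge|t|.\tag{37}$$

Divide the integrand of $\mathcal P_s$ by $\Omega_ce^{-4\pi\Omega_c}$. For $t<0$ the integrand is at most $1/Q$, so the quotient is at most $2e^{-|t|}$. For $t\ge0$ the quotient is at most $2(1+t)e^{-4\pi t}$. Dominated convergence now gives

$$\mathcal P_s(\Lambda)\simeq\Omega_ce^{-4\pi\Omega_c}\int_{-\infty}^{\infty}\frac{e^{-4\pi t}\,dt}{1+e^{-\pi\sqrt{27}\,t}}=\frac{\Omega_c\,e^{-4\pi\Omega_c}}{\sqrt{27}\,\sin(4\pi/\sqrt{27})}.\tag{38}$$

The same bounds show that higher multipoles are exponentially smaller than the lowest one, both in power and in peak height. For photons and fermions they also place the peak at $\Omega_{max}=\Omega_c+O(1)$. Hence, as $a\to1$,

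$$\boxed{\;\eta\simeq\frac{2\sin(4\pi/\sqrt{27})}{D}\sqrt{\frac L{1-a}}\;\exp\Bigg(8\pi\sqrt{\frac L{27(1-a)}}\Bigg)\;}\tag{39}$$

in the sense that the ratio of the two sides tends to one. Here $(L,D)=(2,6)$ for photons and $(1,8)$ for a four-component Dirac field. For the scalar field the monopole term of (35) does not depend on $a$, and the other terms tend to zero, so $\eta$ stays bounded. Table II collects these results.

| Quantity | Raising $a$ | Raising $\alpha$ | Raising $\beta$ |
|---|---|---|---|
| $\mathcal T$ at fixed $\omega$, scalar monopole | increases | decreases | increases |
| $\mathcal T$ at fixed $\omega$, other modes | decreases at low $\omega$, increases at high $\omega$ | decreases | increases |
| $\mathcal T$ at fixed $\omega/T_H$, $L>0$ | decreases | unchanged | unchanged |
| $P_{tot}$ | decreases | increases | decreases |
| $\eta$ | diverges for $s=\frac12,1$; bounded for $s=0$ | unchanged | unchanged |

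*Table II. Exact dependence of the emission on the model parameters.*

## VII. Conclusion

We expressed the greybody factors of the GUP corrected string cloud black hole exactly through scattering on its negative-mass counterpart. The dual problem is governed by completely monotone potentials. This proves that transmission rises strictly with frequency and falls strictly with multipole number. It also gives explicit bounds on the reflection probability that become sharp at high frequency.

These results confirm the GUP trends of Ref. [5] for the greybody factor and the power, throughout the parameter range of Sect. II. They also show that $a$ and $\beta$ do not act alike. The GUP parameters only set the temperature scale. The string cloud changes the effective angular momentum as well, which suppresses low-frequency transmission and makes photon and fermion emission exponentially sparse as $a\to1$.

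We have not shown that the crossing implied by (33) is unique. Our spin-two results concern the Regge–Wheeler equation and do not include perturbations of the cloud itself. Whether a similar positivity holds for charged or rotating black holes remains open.
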